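# Restoration of replica symmetry by entropic fluctuations in GREM-like systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider generalized random energy models on a tree of depth $L$ whose branches carry discrete energies and random entropies, with laws that may vary arbitrarily from layer to layer. When the branches of lowest energy do not percolate, we prove that the weight of $P(q)$ at $q=0$ and the mean of $1-q$ are both of exact order $T+L^{-1/2}$, uniformly in $L$ and in $T\le1$. Replica symmetry is thus restored at $T=0$. This includes models whose ground states, as we show, break it continuously when the entropies are removed. For identical layers we obtain the amplitude of the $L^{-1/2}$ law. At the percolation threshold that law becomes $(\log L/L)^{1/2}$, and above the threshold replica symmetry breaking can survive in spite of an extensive entropy.

## I. Introduction

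In a disordered system with discrete energies, macroscopically different states can have exactly the same energy. Does this lead to replica symmetry breaking (RSB) at zero temperature? Krzakala and Martin [1] argued that it does not: if the number of ground state families stays finite, their entropy differences diverge and one family dominates. Sasaki and Martin [2] tested this on the tree of Derrida and Spohn [3], an infinite-level version of the generalized random energy model (GREM) [4]. Solving recursions numerically for particular distributions, they found that the weight of small overlaps vanishes linearly with $T$, and decays as $L^{-1/2}$ at $T=0$. They explained this exponent by a two-valley argument, and left the case of continuous RSB as an open question.

The overlap distribution $P(q)$ on the tree has since been derived rigorously, for Gaussian weights by Jagannath [5] and for non-lattice weights by Mallein [6], in the limit $L\to\infty$ at fixed $T>0$. Derrida and Mottishaw solved the discrete random energy model, whose overlaps oscillate with the size [7]. They also predicted an $L^{-1/2}$ correction on the tree at fixed temperature [8], but that is a different effect, which concerns intermediate overlaps. To our knowledge, the zero temperature law of [2] has not been proved, and neither its amplitude nor its range of validity is known. We address these three points.

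We first bound the number of low-lying states (Sec. II). We then add the entropies and prove our main result, eq. (8), which holds for any dependence of the distributions on the layer (Sec. III). Next we treat continuous RSB (Sec. IV) and compute the amplitude for identical layers (Sec. V). Finally we locate the point where the restoration of symmetry fails (Sec. VI).

## II. Infinite-level GREM

Take a rooted tree with $L$ layers and branching factor $K\ge2$. A state $x$ is a leaf, identified with its path to the root. Each branch $e$ of layer $\ell$, counted from the root, carries an independent energy $\epsilon_e\in\{0,1,\dots,m\}$ of law $\rho_\ell$. The energy $E(x)$ is the sum along the path, and $E_0$ is its minimum. The overlap $q$ of two states is the fraction of their branches that they share. Let $g(\ell)$ be the number of branches of layer $\ell$ that belong to a ground state. It is non-decreasing in $\ell$, and $g=g(L)$ is the ground state degeneracy.

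Until Sec. VI we assume that, for some $\delta>0$ and all $\ell$,

$$\delta\le\rho_\ell(0)\le(1-\delta)/K. \tag{1}$$

The upper bound says that branches of zero energy do not percolate. We write $\mathbb E$ and $\mathbb P$ for disorder averages and probabilities. The letters $c$ and $C$ denote positive constants independent of $L$ and $T$.

We shall show that there is a constant $C_1=C_1(K,m,\delta)$ such that, for all $L$ and all integers $k\ge0$,

$$\mathbb E\,\#\{x:E(x)\le E_0+k\}\le C_1^{\,k+1},\qquad \mathbb P(g=1)\ge 1/C_1. \tag{2}$$

The idea of favoring one state by lowering one of its weights comes from the isolation lemma [9]. The difficulty here is to lower a branch close enough to the leaf, without overcounting.

Fix a leaf $x$. Let $\epsilon_1,\dots,\epsilon_L$ be the energies on its path read upwards, and put $r_j=\epsilon_1+\dots+\epsilon_j$. Consider the states that join $x$ exactly $j$ layers above the leaves. Let $Q_j(y)$ be the probability that they all have energy at least $y$ on their last $j$ branches. For different $j$ these events involve disjoint sets of branches, none of them on $x$. The mean number of states $x$ with $E(x')\ge E(x)+a$ for all $x'\ne x$ is therefore

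$$h(a)=K^L\,\mathbb E\,W_a(\epsilon),\qquad W_a(\epsilon)=\prod_{j=1}^LQ_j(a+r_j).$$

The first quantity in (2) is $h(-k)$, while $h(0)\ge1$ and $h(1)=\mathbb P(g=1)\le1$. So it is enough to prove that

$$h(a)\le C_1h(a+1)\quad\text{for all integers }a\le0. \tag{3}$$

Choose $\beta$ with $Ke^{-\beta}=\delta/2$, so that $K\,\mathbb Ee^{-\beta\epsilon}\le1-\delta/2$ in every layer, and set $\gamma=\delta/4\beta$. For integers $y\le\gamma j$, Markov's inequality gives

$$1-Q_j(y+1)\le e^{\beta y}(1-\delta/2)^j\le e^{-\delta j/4}. \tag{4}$$

Put $c_0=\prod_{j\ge1}(1-e^{-\delta j/4})>0$.

Now draw a slope $\omega$ uniformly in $[\gamma/2,\gamma]$, and let $\tau$ be the first $j\ge1$ such that $a+r_j>\omega j$. If there is no such $j\le L$, eq. (4) gives $W_a\le1\le W_{a+1}/c_0$.

Otherwise $r_\tau>\gamma\tau/2$, so at least $\gamma\tau/2m$ of the first $\tau$ energies are non-zero. Take one of them, $\epsilon_i$, and let $\zeta$ be the sequence obtained by resetting it to zero. Then $W_a(\epsilon)\le W_{a+1}(\zeta)/c_0$. Indeed, the factors with $j<i$ are controlled by (4), and for $j\ge i$ the argument of the non-increasing function $Q_j$ has not increased. Averaging over $i$,

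$$W_a(\epsilon)\le\frac{2m}{\gamma c_0}\sum_{i\le\tau,\ \epsilon_i\neq0}\frac{W_{a+1}(\zeta)}{\tau}. \tag{5}$$

We average (5) over $\epsilon$ and $\omega$, and change variables from $\epsilon$ to $\zeta$ in each term. Summing over the erased value of $\epsilon_i$ costs a factor of at most $1/\delta$. To bound the sum over $i$, define

$$\mu_n=\max_{1\le j<2^n,\ j\le L}\frac{a+\zeta_1+\dots+\zeta_j}{j},\qquad\mu_0=-\infty .$$

If $2^n\le\tau<2^{n+1}$, then

$$\mu_n\le\omega\le\mu_{n+1}+m2^{-n},$$

whatever $i$ and the erased value may be. Since $\mu_n$ is non-decreasing, the probabilities of these intervals for $\omega$ add up to at most $1+4m/\gamma$. For each $n$ there are fewer than $2^{n+1}$ values of $i$, and $1/\tau\le2^{-n}$. Hence (3) holds with

$$C_1=\frac1{c_0}\Big[1+\frac{4m}{\gamma\delta}\Big(1+\frac{4m}{\gamma}\Big)\Big].$$

This proves (2). With $b=1+\log C_1$, it follows that

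$$\mathcal N\equiv\sum_xe^{-b[E(x)-E_0]}\quad\text{satisfies}\quad\mathbb E\,\mathcal N\le2C_1. \tag{6}$$

## III. A model with extensive entropy

As in [2], each branch now also carries an independent entropy $\sigma_e$, whose law may depend on the layer. If $S(x)$ is the sum along the path, the weight of $x$ is $e^{-E(x)/T+S(x)}$. At $T=0$ only the ground states are kept, with weights $e^{S(x)}$. Adding a constant to a layer changes no Gibbs probability, so we subtract the extensive mean and assume

$$\mathbb E\sigma_e=0,\qquad|\sigma_e|\le B,\qquad\mathbb E\sigma_e^2\ge\delta. \tag{7}$$

Gibbs averages are written $\langle\cdot\rangle$. Let $P_0$ be the disorder averaged probability that $q=0$, and $Y(t)$ the probability that $q<t$.

**Our main result is that, under (1) and (7), for all $L\ge1$ and $0\le T\le1$,**

$$c\,\big(T+L^{-1/2}\big)\le P_0\le\mathbb E\langle1-q\rangle\le C\,\big(T+L^{-1/2}\big), \tag{8}$$

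**where $c$ and $C$ depend only on $K,m,\delta,B$.** Since $P_0\le Y(t)\le\mathbb E\langle1-q\rangle/(1-t)$, each $Y(t)$ with $0<t<1$ is of the same order. All these quantities are continuous at $T=0$ for fixed $L$, so we may take $T>0$ in the proof.

We start with the upper bound, using a substitute for Gaussian integration by parts. Let $w_e$ be the Gibbs probability that a state contains $e$. Then

$$\sum_e\sigma_ew_e=\langle S\rangle,\qquad\sum_ew_e(1-w_e)=L\langle1-q\rangle.$$

As a function of $\sigma_e$ alone, $w_e$ has derivative $w_e(1-w_e)$, and this derivative varies by a factor of at most $e^{2B}$ on $[-B,B]$. If $\sigma'$ is an independent copy of $\sigma$, then $\mathbb E[\sigma w(\sigma)]=\frac12\mathbb E[(\sigma-\sigma')(w(\sigma)-w(\sigma'))]$. Denote by $\mathbb E_\sigma$ the average over the entropies at fixed energies. The mean value theorem and a sum over $e$ give

$$\delta e^{-2B}L\,\mathbb E_\sigma\langle1-q\rangle\le\mathbb E_\sigma\langle S\rangle\le B^2e^{2B}L\,\mathbb E_\sigma\langle1-q\rangle. \tag{9}$$

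Introduce $Z(\lambda)=\sum_xe^{-[E(x)-E_0]/T+\lambda S(x)}$. Convexity gives $\langle S\rangle\le\log Z(2)-\log Z(1)$. Keeping a single ground state shows that $\mathbb E_\sigma\log Z(1)\ge0$. For $0<\nu\le1$ we use $(\sum a_x)^\nu\le\sum a_x^\nu$, Jensen's inequality, and Hoeffding's bound $\mathbb Ee^{y\sigma}\le e^{y^2B^2/2}$. If $\nu\ge bT$, they give

$$\mathbb E_\sigma\log Z(\lambda)\le\nu^{-1}\log\mathcal N+2B^2\nu L\qquad(\lambda=1,2). \tag{10}$$

The upper bound in (8) is trivial when $bT>1$. Otherwise it follows from (6), (9) and (10) with $\nu=\max(bT,L^{-1/2})$.

Note that (9) and (10) remain valid at $T=0$ with $\mathcal N$ replaced by $g$, and that they then do not require (1).

Now let us turn to the lower bound. Split the partition function as $Z_1+\dots+Z_K$ according to the first branch. Following [2,3], introduce $G(u)=\mathbb E\exp(-e^{-u}Z_1)$. This is the distribution function of $X=\log Z_1+\Gamma$, where $\Gamma$ is an independent Gumbel variable. The identity $Z^{-2}=\int du\,\exp(-2u-e^{-u}Z)$ gives

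$$P_0=K(K-1)\int du\;G'(u)^2G(u)^{K-2}.$$

By the Cauchy–Schwarz inequality, for any $u_1<u_2$,

$$P_0\ge2\,\frac{[G(u_2)^{K/2}-G(u_1)^{K/2}]^2}{u_2-u_1}\ge2\,\frac{[G(u_2)-G(u_1)]^K}{u_2-u_1}. \tag{11}$$

We thus need an interval of length $C\min(1/T,\sqrt L)$ that contains $X$ with probability at least $c$.

Let $F_j(u)=1-\mathbb E\exp(-e^{-u}Z^{(j)})$, where $Z^{(j)}$ is the partition function of a subtree of height $j$. These non-increasing functions obey

$$F_{j+1}=\Psi(\tilde F_j),\qquad\tilde F_j(u)=\mathbb EF_j(u-\xi),\qquad\Psi(f)=1-(1-pf)^K, \tag{12}$$

with $p=1$ and $\xi=\sigma-\epsilon/T$. Also $G=1-\tilde F_{L-1}$. For later use we allow any $p\le1$ with $Kp>1$, and any variables $\xi$ that each range over an interval of length $A\ge2$. We show that the front cannot become flat. Results of this type are due to Bramson and Zeitouni and to Fang [10]; we give a short proof with constants independent of $A$.

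Fix $1<\alpha<\min(Kp,2)$ and put $\alpha'=1-1/\alpha$. Since $\Psi'(0)=Kp>\alpha$, we can choose $f_*\le1/2$ so small that $\Psi(f)\le f_*$ implies $\Psi(f)\ge(\alpha+Kf_*)f$. We claim that, for all $j$ and $u$,

$$F_j(u)-F_j(u+A)\ge\alpha'F_j(u)\,[1-F_j(u)/f_*]. \tag{13}$$

This holds for $F_0(u)=1-\exp(-e^{-u})$, because $F_0(u+A)\le2e^{-A}F_0(u)$ whenever $F_0(u)\le1/2$.

Assume (13) for $j$ and put $f=\tilde F_j(u)$. For every value of $\xi$ we have $F_j(u-\xi+A)\le f$. If $F_j(u-\xi)\ge\alpha f$, the decrement $F_j(u-\xi)-F_j(u-\xi+A)$ is therefore at least $\alpha'F_j(u-\xi)$. If not, (13) bounds it below by $\alpha'F_j(u-\xi)(1-\alpha f/f_*)$. Averaging over $\xi$,

$$\tilde F_j(u)-\tilde F_j(u+A)\ge\alpha'f\,(1-\alpha f/f_*). \tag{14}$$

To obtain (13) for $j+1$, we need only consider the case $\Psi(f)\le f_*$. The function $\Psi$ is concave and $f\Psi'(f)\ge\Psi(f)(1-Kf)$. So the decrement of $F_{j+1}$ is at least

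$$\alpha'\Psi(f)\,(1-Kf-\alpha f/f_*)\ge\alpha'\Psi(f)\,[1-\Psi(f)/f_*],$$

which completes the induction.

Take $A=m/T+2B+2$, and apply (14) at the point where $\tilde F_{L-1}=f_*/2\alpha$. We find an interval of length $A$ that contains $X$ with probability at least $c_1=\alpha'f_*/4\alpha$. By (11), $P_0\ge cT$. This settles the range $T\ge\min(L^{-1/2},1/b)$.

Let $E_1$ be the lowest energy among the states counted in $Z_1$. As $T\to0$ at fixed $L$, $TX$ tends to $-E_1$ and $TA$ tends to $m$. Since $E_1$ is an integer, it takes some value $k$ with probability at least $c_1/(m+1)$.

Now suppose that $T\le\min(L^{-1/2},1/b)$. Applied to the subtree below the first branch, (6) and (10) give $\mathbb E[\log Z_1+E_1/T]\le C\sqrt L$. Moreover $\log Z_1+E_1/T$ is at least the entropy of one state of energy $E_1$, chosen from the energies alone, and the mean modulus of that entropy is at most $B\sqrt L$. Hence

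$$\mathbb E\,|X+E_1/T|\le C\sqrt L.$$

By Markov's inequality, $X$ lies within $C'\sqrt L$ of $-k/T$ with probability at least $c_1/[2(m+1)]$. Eq. (11) then gives $P_0\ge c/\sqrt L$, and (8) is proved.

## IV. A model with continuous replica symmetry breaking

Sasaki and Martin predicted that suitable layer-dependent energies give continuous RSB at $T=0$, and that random entropies remove it. Eq. (8) proves the second statement. Let us prove the first.

Take $\rho_\ell=\rho^{(\ell/L)}$, where $\rho^{(t)}$ is continuous in $t\in[0,1]$, satisfies (1), and has $\rho^{(t)}(1)>0$. Define

$$\kappa_t(\theta)=\log\Big[K\sum_k\rho^{(t)}(k)e^{-\theta k}\Big].$$

By (1), the equation $\kappa_t=\theta\kappa_t'$ has a unique positive root $\theta(t)$, the local inverse freezing temperature. We assume that $\theta(t)$ is non-decreasing, as is familiar from the continuous GREM [11]. Strictly increasing examples exist: for energies $0$ and $1$, $\theta$ is a smooth function of $\rho(0)$ that diverges as $K\rho(0)\to1$. Layer numbers such as $tL$ are rounded up.

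We shall show the following, at $T=0$ and without entropies. **For $0<t_1<t_2<1$, the weight of $P(q)$ in $[t_1,t_2)$ stays bounded away from zero as $L\to\infty$ if $\theta(t_1)<\theta(t_2)$. It tends to zero if $\theta(t_1)=\theta(t_2)$.**

Write $\theta_\ell=\theta(\ell/L)$ and $\kappa_\ell=\kappa_{\ell/L}(\theta_\ell)$, and introduce the tilted laws $\tilde\rho_\ell(k)=K\rho_\ell(k)e^{-\theta_\ell k-\kappa_\ell}$. We first check that, with probability tending to one, all the ground states are *typical*. By this we mean that, in a given window of layers of length proportional to $L$, the frequency of each energy $k$ is the window average of $\tilde\rho_\ell(k)$, up to $o(1)$.

The argument is the usual first moment one. Along a path, put $V_\ell=\sum_{i\le\ell}(\theta_i\epsilon_i+\kappa_i)$, with $i$ now counted from the root. The sum of $e^{-V_\ell}$ over a layer has mean one. So all nodes have $V\ge-\sqrt L$, except with probability $Le^{-\sqrt L}$. Summation by parts gives

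$$E(x)=E_*+\frac{V_L}{\theta_L}+\sum_{\ell<L}\Big(\frac1{\theta_\ell}-\frac1{\theta_{\ell+1}}\Big)V_\ell,\qquad E_*=-\sum_\ell\frac{\kappa_\ell}{\theta_\ell}. \tag{15}$$

For identical layers, the ground state energy per layer converges to $-\kappa/\theta$ [12]. Cut our tree into many blocks of layers, and follow the best path in each block in turn. Within a block the laws $\rho_\ell$ are stochastically dominated by a single nearby law, so $E_0\le E_*+o(L)$ in probability. The coefficients of the $V_\ell$ in (15) are non-negative and have a bounded sum. Thus every ground state has $V_L\le o(L)$.

The mean number of states with $V_L\le\eta L$ and a given frequency deviation is at most $e^{\eta L}$ times the probability of that deviation under $\prod\tilde\rho_\ell$. This probability is exponentially small in $L$, and typicality follows by taking $\eta$ small.

Next let $N_\ell$ be the number of branches of layer $\ell$ that have energy $1$ and belong to a ground state. If one of them is lowered to $0$, all ground states pass through it. Conversely, suppose that all ground states pass through one branch of zero energy. Raising it to $1$ leaves it on a ground state, since energies are integers. This bijection gives

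$$\mathbb EN_\ell=\frac{\rho_\ell(1)}{\rho_\ell(0)}\,\mathbb P\big(g(\ell)=1\text{ and that branch has energy }0\big). \tag{16}$$

After the lowering, all the former ground states lie within $1$ of the new minimum. The same bijection and (2) therefore give $\mathbb E[N_\ell;\,g>n]\le C/n$.

Average (16) over a window of $\eta L$ layers next to $tL$. If the window is on the side of the leaves, typicality shows that the average of $N_\ell$ is at least $g(tL)\tilde\rho(1)$. The average of the probability in (16) is at most $\mathbb P(g(tL)=1)\tilde\rho(0)$. Both statements hold up to errors that vanish as $L\to\infty$ and then $\eta\to0$, provided that $g\le n$ in the first. On the side of the root, both inequalities are reversed. Since $\rho(1)\tilde\rho(0)=e^\theta\rho(0)\tilde\rho(1)$, we obtain, for fixed $n$ and $0<t<1$,

$$-\frac Cn-o(1)\le\mathbb E[g(tL);\,g\le n]-e^{\theta(t)}\,\mathbb P(g(tL)=1)\le o(1). \tag{17}$$

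Put $\pi_i=\mathbb P(g(t_iL)=1)$, so that $\pi_1\ge\pi_2\ge1/C_1$. Subtracting (17) at $t_1$ from (17) at $t_2$,

$$\mathbb E[g(t_2L)-g(t_1L);\,g\le n]+e^{\theta(t_2)}(\pi_1-\pi_2)=\big(e^{\theta(t_2)}-e^{\theta(t_1)}\big)\pi_1+O(1/n)+o(1).$$

Let $\mathcal B$ be the event $g(t_2L)>g(t_1L)$. It occurs exactly when two ground states have an overlap in $[t_1,t_2)$. The left-hand side above lies between $\mathbb P(\mathcal B,g\le n)$ and $(n+C)\,\mathbb P(\mathcal B,g\le n)+C/n$.

If $\theta(t_1)=\theta(t_2)$, letting $n\to\infty$ shows that $\mathbb P(\mathcal B)\to0$. If $\theta(t_1)<\theta(t_2)$, we can fix $n$ so that $\mathbb P(\mathcal B,g\le n)$ stays bounded below. On that event each pair of ground states has weight at least $1/n^2$. This proves both statements.

## V. The tree with identical layers

Consider now the setting of [2]. All layers have the same energy law $\rho$, with $\rho(1)>0$, and the same entropy law, of variance $s^2$. We take $T=0$ and compute the amplitude of the decay.

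Put $M_L=-L\kappa/\theta+(3/2\theta)\log L$. We use the lattice version of Aïdékon's theorem [13]. It is Theorem 5.1 of Bramson, Ding and Zeitouni [14], who list the changes needed in their non-lattice proof. The sum of $Ve^{-V}$ over layer $d$ converges almost surely to a finite $D>0$, and there is a constant $c_*>0$ with the following property. If integers $k_L$ satisfy $k_L-M_L\to y$, then

$$\lim_{d\to\infty}\lim_{L\to\infty}\mathbb P(E_0>k_L\mid\text{first }d\text{ layers})=\exp(-c_*De^{\theta y}). \tag{18}$$

Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function, and put $z=1-e^{-\theta}$. **For a non-lattice entropy law and every $0<t<1$, we shall find**

$$Y(t)=\frac{\mathcal A(M_L)+o(1)}{s\sqrt L}, \tag{19}$$

$$\mathcal A(M)=\mathbb E\sum_{k\in\mathbb Z}\int dx\,[z\Lambda_k\varphi(x)]^2e^{-\Lambda_k[1-z\Phi(x)]},\qquad\Lambda_k=c_*De^{\theta(k-M)}.$$

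For entropies on a lattice of span $\Delta$, (19) holds up to a factor in $[1-\delta_\Delta,1+\delta_\Delta]$, where

$$\delta_\Delta=2\sum_{n\ge1}\frac{2\pi^2n/\Delta}{\sinh(2\pi^2n/\Delta)}.$$

For the two entropy laws used in [2], $\delta_1<10^{-6}$ and $\delta_2<3\times10^{-3}$.

It suffices to work along subsequences on which $M_L$ converges modulo $1$. Given the first $d$ layers, the $K^d$ subtrees below them are independent. By (18), $E_0-M_L$ is tight, so the minimum of $V$ over layer $d$ diverges in probability. Each subtree thus has a vanishing chance of reaching an energy $M_L+O(1)$. By (18) and the Poisson limit theorem, the lowest energies of the subtrees form in the limit a Poisson process on the integers, with mean number $\Lambda_k$ at or below $k$.

Hence $g(d)$ converges in law, as $L\to\infty$ and then $d\to\infty$, to a variable $\hat g$ with

$$\mathbb E\,y^{\hat g}=\mathbb E\sum_k\big[e^{-\Lambda_k(1-zy)}-e^{-\Lambda_k}\big]. \tag{20}$$

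This is the degeneracy law of the discrete random energy model [2,7], with a random prefactor. Differentiating at $y=1$ and at $y=0$ shows that $\mathbb E\hat g=e^\theta\,\mathbb P(\hat g=1)$.

Fix $0<\eta<1-t$ and put $\ell=(1-\eta)L$. Eq. (17) gives

$$\mathbb E[g(\ell);\,g\le n]\le e^\theta\,\mathbb P(g(d)=1)+o(1).$$

The right-hand side tends to $\mathbb E\hat g$. By Fatou's lemma and (2), $\mathbb E[g(d);\,g\le n]$ is asymptotically at least $\mathbb E\hat g$ when $d$ and $n$ are large. As $g(\ell)\ge g(d)$, it follows that $\mathbb P(g(\ell)\ne g(d))\to0$. The ground states therefore lie on $g(d)$ disjoint trunks that run from layer $d$ to layer $\ell$.

By (9) and (10), the contribution of a given set of energies to $\sqrt L\,Y(t)$ is at most $C(1+\log g)/(1-t)$. This has a bounded second moment by (2), so energy events of small probability can be discarded. We may thus fix the energies, with $g\le n$ and $g(\ell)=g(d)=J$.

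The logarithm $X_i$ of the total weight of trunk $i$ is the sum of its $N=\ell-d$ entropies and of a remainder. The trunk sums are independent of one another and of the remainders. The remainders have mean modulus at most $Bd+\log n+nB\sqrt{\eta L}$. With $\chi(y)=1/[4\cosh^2(y/2)]$, the contribution to $Y(t)$ vanishes for $J=1$ and otherwise equals

$$\sum_{i=1}^J\mathbb E_\sigma\,\chi\Big(X_i-\log\sum_{j\ne i}e^{X_j}\Big).$$

If $S_N$ is a sum of $N$ non-lattice entropies, the local limit theorem [15] gives, uniformly in $y$,

$$s\sqrt N\;\mathbb E\chi(S_N-y)=\varphi\big(y/s\sqrt N\big)\int\chi+o(1),\qquad\int\chi=1.$$

In the lattice case $\int\chi$ is replaced by a Riemann sum of mesh $\Delta$. The Fourier transform of $\chi$ is $\pi\omega/\sinh\pi\omega$, so by Poisson summation this sum differs from $1$ by at most $\delta_\Delta$.

Apply this to trunk $i$, and the central limit theorem to the other trunks. As $L\to\infty$ and then $\eta\to0$, the contribution multiplied by $s\sqrt L$ tends to

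$$J(J-1)\int dx\,\varphi(x)^2\Phi(x)^{J-2}.$$

Averaging over $J$ amounts to differentiating (20) twice at $y=\Phi(x)$, and this gives (19).

The amplitude does not depend on $t$, and it is periodic in $M_L$ with period $1$. Averaging over a period replaces $\sum_k$ by $\theta^{-1}\int d\Lambda/\Lambda$. Both $c_*$ and $D$ then disappear:

$$\int_0^1\mathcal A(M)\,dM=\frac1\theta\int dx\left[\frac{z\varphi(x)}{1-z\Phi(x)}\right]^2. \tag{21}$$

## VI. A model with percolating ground states

We keep identical layers with $\rho(1)>0$, assumption (7) and $T=0$, but now $p=\rho(0)$ satisfies $Kp\ge1$. **At the threshold $Kp=1$ we shall find, for large $L$,**

$$c\sqrt{\log L/L}\le\mathbb E\langle1-q\rangle\le C\sqrt{\log L/L}. \tag{22}$$

**Above the threshold, $P_0$ does not tend to zero.**

The clusters of zero-energy branches are Galton–Watson trees, for which we use the following facts [16]. When $Kp\ge1$, a cluster survives $j$ layers with probability at least $c/j$. When $Kp=1$, this probability is of exact order $1/j$, and the probability that the cluster has more than $n$ nodes is of exact order $n^{-1/2}$.

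Classify the ground states by their last non-zero branch $e$, if there is one. Resetting $\epsilon_e$ to zero makes $e$ the only branch of its layer on a ground state. So each layer contains on average at most $1/p$ such branches. The event that $e$ is one of them depends on the subtree below $e$ only through the existence of a zero-energy path. Given that event, the mean number of such paths is at most $CL(Kp)^L$. Hence

$$\mathbb Eg\le CL^2(Kp)^L. \tag{23}$$

For $Kp=1$, eqs. (9), (10) and (23), with $\nu=\sqrt{\log L/L}$, give the upper bound in (22).

For the lower bound we use the doubly exponential growth found by Bramson [17]. Let $R_k$ be the number of nodes of energy at most $k$ in the infinite tree, with $R_{-1}=0$. The nodes of energy $k+1$ form $n_{k+1}\le KR_k$ independent critical clusters.

Each cluster has at least as many outgoing branches as nodes, and each of these has energy $1$ with probability $\rho(1)/(1-p)$. So $n_{k+1}\ge c(R_k-R_{k-1})$, except with probability $C/(R_k-R_{k-1})$. By the tail estimate above, the total size of $n$ clusters lies between $n^2e^{-y}$ and $n^2e^y$, except with probability $Ce^{-y/2}$.

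Take $y=y_0+k$ at step $k$, with $y_0$ large. If $R_0$ is large enough, induction shows that, with conditional probability at least $1/2$, for all $k$,

$$n_{k+1}\ge cR_k,\qquad|\log R_{k+1}-2\log R_k|\le y_0+k+C.$$

These inequalities imply $|2^{-k}\log R_k-\log R_0|\le C_2$ for a constant $C_2$.

Fix a large $x_0\ge100(C_2+1)$. Given $L$, choose $k$ and $x\in[x_0,2x_0]$ with $2^kx=\frac32\log L$. With probability at least $c$ we have $|\log R_0-x|\le1$ together with the above inequalities, and so

$$R_{k-1}\le L^{0.76},\qquad n_{k+1}\ge cL^{1.48}.$$

There are then at most $KL^{0.76}$ clusters of energy $k$, all rooted within the first $L^{0.76}$ layers. Except with probability $o(1)$, none of them survives $L^{0.8}$ layers. In that case $E_0\ge k+1$, and all clusters of energy $k+1$ are rooted within the first $L/2$ layers. Each of these reaches layer $L$ independently, with probability at least $c/L$. Thus, with probability bounded below, there are at least $L^{0.4}$ ground states whose lower halves are disjoint.

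Select among them the one with the largest entropy on its lower half. The Berry–Esseen theorem shows that this entropy has mean at least $c\sqrt{L\log L}$, while the upper half contributes zero on average. For any other energies, the largest ground state entropy still has a non-negative mean. Convexity gives $\langle S\rangle\ge\log Z(1)-\log Z(0)$, with $Z(0)=g$. Using (23),

$$\mathbb E\langle S\rangle\ge c\sqrt{L\log L}-C\log L,$$

and (9) completes the proof of (22).

Now let $Kp>1$, and keep only the states of zero energy in the partition functions. Whenever such states exist, they are the ground states, so (11) remains a lower bound for $P_0$. The recursion is (12), with the present $p$ and $\xi=\sigma$, and now $G=1-p\tilde F_{L-1}$. The function $\tilde F_{L-1}$ decreases continuously to zero from a value at least equal to the survival probability of a cluster. Choosing $f_*$ below that probability and $A=2B+2$, eqs. (14) and (11) give $P_0\ge c$.

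It remains to see whether non-zero overlaps keep some weight. Put

$$\sigma^*=\frac{\mathbb E\,\sigma e^\sigma}{\mathbb E\,e^\sigma},\qquad I=\sigma^*-\log\mathbb E\,e^\sigma>0.$$

As a function of its own entropy, $w_e$ satisfies $e^\sigma w_e(0)-w_e(\sigma)=(e^\sigma-1)w_e(0)w_e(\sigma)$, and the modulus of this expression is at most $Cw_e(\sigma)^2$. Multiply by $\sigma-\sigma^*$, average, and sum over $e$. The term $e^\sigma w_e(0)$ drops out, leaving

$$|\mathbb E\langle S\rangle-L\sigma^*|\le CL\,\mathbb E\langle q\rangle.$$

On the other hand, (23) gives

$$\mathbb E\langle S\rangle\le\mathbb E\log Z(1)\le L\log(Kp\,\mathbb Ee^\sigma)+C\log L.$$

Consequently

$$\liminf_{L\to\infty}P_0>0\quad\text{and}\quad\liminf_{L\to\infty}\mathbb E\langle q\rangle>0\qquad\text{if }1<Kp<e^I. \tag{24}$$

In this range $P(q)$ does not tend to a single delta function. For $K=2$ and the entropy law of [2], with equiprobable values $0$ and $2$, the range contains $0.5<p<0.69$.

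## VII. Discussion

The two behaviors seen numerically in [2], linear in $T$ and $L^{-1/2}$ at $T=0$, are the two limits of the single law (8). That law needs neither identical layers nor any particular pattern of RSB. It also places the crossover at $T\sim L^{-1/2}$, far below the energy gap. The hypothesis of Krzakala and Martin, that the number of ground state families stays finite, is here a consequence of (1).

An extensive entropy is not sufficient by itself. For identical layers, $P(q)$ at $T=0$ collapses onto $q=1$ if and only if $K\rho(0)\le1$. At the threshold the number of valleys can grow as a power of $L$, which costs a factor $\sqrt{\log L}$. Above it, the entropies act as the energies of a new polymer problem on the percolating cluster, and that problem can itself break replica symmetry.

We have obtained the exact amplitude only at $T=0$ and for identical layers, and this is the only result that relies on (18). Its dependence on $T\sqrt L$ remains to be determined. Our proofs use the independence of disjoint subtrees, so they do not decide the question for the three-dimensional $\pm J$ spin glass.

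## References

1. F. Krzakala and O. C. Martin, Europhys. Lett. **53**, 749 (2001).
2. M. Sasaki and O. C. Martin, *Discreteness and entropic fluctuations in GREM-like systems*, arXiv:cond-mat/0204413.
3. B. Derrida and H. Spohn, J. Stat. Phys. **51**, 817 (1988).
4. B. Derrida, J. Phys. Lett. (France) **46**, 401 (1985).
5. A. Jagannath, *On the overlap distribution of branching random walks*, arXiv:1509.07527.
6. B. Mallein, *Genealogy of the extremal process of the branching random walk*, arXiv:1606.01748.
7. B. Derrida and P. Mottishaw, *The discrete random energy model and one step replica symmetry breaking*, arXiv:2202.12584.
8. B. Derrida and P. Mottishaw, Europhys. Lett. **115**, 40005 (2016).
9. K. Mulmuley, U. V. Vazirani, and V. V. Vazirani, Combinatorica **7**, 105 (1987).
10. M. Bramson and O. Zeitouni, Ann. Probab. **37**, 615 (2009); M. Fang, arXiv:1012.0826.
11. A. Bovier and I. Kurkova, Ann. Inst. H. Poincaré Probab. Stat. **40**, 481 (2004); B. Mallein, arXiv:1307.4496.
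12. J. D. Biggins, Adv. Appl. Probab. **8**, 446 (1976), following Hammersley and Kingman.
13. E. Aïdékon, Ann. Probab. **41**, 1362 (2013).
14. M. Bramson, J. Ding, and O. Zeitouni, Ann. Inst. H. Poincaré Probab. Stat. **52**, 1897 (2016), arXiv:1404.3423.
15. C. Stone, Ann. Math. Statist. **36**, 546 (1965); for the lattice case, W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, Ch. XV (Wiley, 1971).
16. K. B. Athreya and P. E. Ney, *Branching Processes* (Springer, 1972); T. E. Harris, *The Theory of Branching Processes* (Springer, 1963).
17. M. Bramson, Z. Wahrsch. Verw. Gebiete **45**, 89 (1978).
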